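\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{comm}{Comment}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}\newcommand{\PP}{\mathcal P}

\begin{document}
\title{Estermann's theorem in several variables:\\
arbitrary faces and Euler products of Igusa type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact domain of meromorphy of
$\prod_p h(p^{-s_1},\dots,p^{-s_n})$ for every quotient $h$ of integer
polynomials with constant term $1$. This removes the non-degeneracy
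hypothesis from a theorem of Delabarre. For the more general products
$\prod_p h(p,p^{-s_1},\dots,p^{-s_n})$ we prove, unconditionally, that a
face of the expected domain is a natural boundary as soon as one
irreducible factor producing it does not reduce to a single variable. This
includes faces on which no zeros or poles accumulate.
\end{abstract}

\section{Introduction.}

Estermann \cite{est} found a dichotomy for the products $\prod_p h(p^{-s})$
with $h\in\Z[X]$ and $h(0)=1$: either they are finite products of zeta
functions, or the imaginary axis is their natural boundary. Delabarre
obtained analogues in several variables under a non-degeneracy hypothesis,
first for constant coefficients \cite{d1}, then, with further hypotheses,
for local factors involving $p$ itself \cite{d2}.

Here the first problem is solved with no hypothesis. The second is solved
on every face where it is not simply the problem in one variable.

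\subsection{Notations.}

Fix a finitely generated subgroup $\Gamma$ of $\R$. Let $\Lambda$ be the
group of affine forms $\lambda(s)=\alpha\cdot s+c$ on $\C^n$ with
$\alpha\in\Z^n$ and $c\in\Gamma$, and let $\Lambda_+$ consist of those with
$\alpha\in\N^n\setminus\{0\}$. The group ring $\Z[\Lambda]$, with basis
$X^\lambda$, is a ring of Laurent polynomials. We put $X_k=X^{s_k}$. For $f$
in this ring or its fraction field, $f_p(s)$ is obtained by replacing each
$X^\lambda$ by $p^{-\lambda(s)}$. Thus $\Gamma=0$ gives the local factors
$f(p^{-s_1},\dots,p^{-s_n})$, and $\Gamma=\Z$ gives
$f(p,p^{-s_1},\dots,p^{-s_n})$. The letter $p$ always denotes a prime.

\begin{defi}
A polynomial is \emph{normalized} if it has the form
$f=1+\sum_{\lambda\in S(f)}a_\lambda X^\lambda$, with $S(f)\subset\Lambda_+$
finite and $a_\lambda\in\Z\setminus\{0\}$. Its \emph{rank} is the dimension
of the span of the linear parts of the $\lambda\in S(f)$. It is
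\emph{cyclotomic} if it is a finite product of integer powers of binomials
$1-X^\lambda$, $\lambda\in\Lambda_+$.
\end{defi}

Let $h$ be a quotient of normalized polynomials, and put
$Z(s)=\prod_p h_p(s)$ for large $\Re s_1,\dots,\Re s_n$. A normalized
polynomial factors uniquely into normalized irreducible elements of
$\Z[\Gamma][X_1,\dots,X_n]$. Cyclotomic factors contribute a finite product
of zeta functions to $Z$, so we remove them. If anything remains, then
\[
h=\prod_{f\in\E}f^{\gamma_f},\qquad \gamma_f\in\Z\setminus\{0\},
\]
where \emph{$\E$ is a nonempty finite set of normalized, irreducible,
non-cyclotomic polynomials}. We assume this throughout, and put
\[
S=\bigcup_{f\in\E}S(f),\qquad
W(\delta)=\{s:\Re\lambda(s)>\delta\ \text{ for all }\lambda\in S\},\qquad
W=W(0).
\]
If $h$ is a polynomial, $S$ and $S(h)$ generate the same cone, because Newton
polytopes add under multiplication. So $W$ is the domain considered in
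\cite{d1,d2}.

The boundary of $W$ is a finite union of \emph{faces}
$\F=\overline W\cap\{\Re w=0\}$ of real codimension one. Here
$w(s)=\widehat\alpha\cdot s+c_0$, with $\widehat\alpha\in\N^n$ primitive and
$c_0\in\R$. We write $\F^\circ$ for the relative interior of $\F$.

\begin{defi}
The \emph{face polynomial} of a normalized $f$ is
$f^\F(u)=1+\sum_{k:\,kw\in S(f)}a_{kw}u^k$. We say that $f$ \emph{belongs
to} $\F$ if $f^\F\ne1$. At least one $f\in\E$ belongs to each face.
\end{defi}

The function $Z$ is meromorphic on $W$ (Lemma \ref{cont}). It \emph{extends
across} $s^0\in\partial W$ if some meromorphic function on a ball centered at
$s^0$ agrees with it on the part of the ball lying in $W$. Otherwise $s^0$ is
\emph{singular}. The singular points form a closed set.

\subsection{Statement of main results.}

We use the theorem in one variable in the following form.

\begin{known}[Estermann \cite{est}, Dahlquist \cite{dal}]
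Let $g(u)$ be a quotient of integer polynomials with constant term $1$. If
$g$ has a zero or pole in $\C$ that is not a root of unity, then
$\prod_pg(p^{-s})$ extends across no point of $\Re s=0$.
\end{known}

For $\Gamma=0$ and $h$ a polynomial, Bhowmik, Essouabri and Lichtin
\cite{bel} continued $Z$ to $W$, and showed that it cannot be continued to
the whole of $W(\delta)$ for any $\delta<0$. Individual boundary points are
the subject of the next result.

\begin{known}[Delabarre \cite{d1}]
Let $\Gamma=0$ and let $h$ be a polynomial. If $\F$ is non-degenerate, that
is, if $h^\F$ has no multiple root, then every point of $\F$ is singular.
\end{known}

In \cite{d2} the same conclusion is reached for $\Gamma=\Z$, when $\F$ is
non-degenerate and satisfies a hypothesis (H): every $\lambda\in S(h)$ with
linear part proportional to $\widehat\alpha$ is a multiple of $w$. When (H) is
replaced by a coprimality condition, \cite{d2} only excludes a continuation
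to the whole of $W(\delta)$, $\delta<0$. Our results are as follows.

\begin{theo}\label{A}
Let $\Gamma=0$. Then every point of $\partial W$ is singular.
\end{theo}

\begin{theo}\label{B}
Let $\Gamma$ be arbitrary and let $\F$ be any face.
\begin{enumerate}
\item[(a)] If some $f\in\E$ of rank at least $2$ belongs to $\F$, then every
point of $\F$ is singular.
\item[(b)] Otherwise, the Euler product $Z_\F$ of the factors $f^{\gamma_f}$
belonging to $\F$ depends on $w$ alone, and $s^0\in\F^\circ$ is singular if
and only if $Z_\F$ does not extend across $w(s^0)$. If these $f$ lie in
$\Z[X^w]$, then every point of $\F$ is singular.
\end{enumerate}
\end{theo}

\begin{cor}
If each $f\in\E$ has rank at least $2$ or is a polynomial in a single
monomial, then $W$ is the exact domain of meromorphy of $Z$. In particular
this holds for every irreducible polynomial $h$ of rank at least $2$.
\end{cor}

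Under (H), a factor of rank $1$ belonging to $\F$ divides $h^\F(X^w)$, so
Theorem \ref{B} covers all faces satisfying (H), degenerate or not.
Theorem \ref{A} applies to the multivariable zeta function of every projective
toric variety, since by \cite{bel} its local factor is a rational function of
the required form.

One might hope that every point of $\partial W$ is always singular. For
$\Gamma=\Z$ and polynomial $h$, Theorem \ref{B} shows that this statement for
all $n$ is equivalent to its case $n=1$. That case is the natural boundary
conjecture \cite[Conjecture 1.11]{dsw}, which we do not prove.

\begin{ex}
Take $h_p=1+(1-p^{-2})(p^{-s_1}+p^{-s_2}+p^{-s_1-s_2})$. Then $h$ is
irreducible of rank $2$, $W=\{\Re s_1>0,\ \Re s_2>0\}$, and
\[
Z(s)=\frac{\zeta(s_1)\zeta(s_2)}{\zeta(2)\zeta(2s_1)\zeta(2s_2)}
\prod_p\Bigl(1+\frac1{(p^2-1)(1+p^{-s_1})(1+p^{-s_2})}\Bigr).
\]
The last product converges on $W$. It has no zero there, since
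$(1+p^{-s_1})(1+p^{-s_2})$ is never a negative real number. Nevertheless all
points of $\partial W$ are singular. Bhowmik and Schlage-Puchta \cite{bsp}
pointed out, in one variable, that Estermann's method cannot reach products
of this kind.
\end{ex}

As in \cite{est,dal,bel,d1}, we factor out zeta functions and study the zeros
of the local factors. The passage to a generic point of a face is taken from
\cite{d1}. In \S2 we show that the zeros of a factor of rank at least $2$ are
never cancelled, because they form curved hypersurfaces. This gives a short
proof of Theorem \ref{A} in \S3. In \S4 we treat the case where such zeros
stay outside $W$. A continuation then forces certain oscillating sums over
primes to be very small, and we contradict this by Tur\'an's method.

\section{Meromorphic continuation and divisor of $Z(s)$.}

\begin{lemme}\label{cont}
The function $Z$ is meromorphic on $W$. Locally on $W$, only finitely many of
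the $f_p$ $(f\in\E)$ vanish, and the divisor of $Z$ is
$\sum_p\operatorname{div}h_p$ plus a divisor supported on hyperplanes.
\end{lemme}

\begin{proof}
This is the classical argument. Let $\delta>0$, and regard $h$ as a convergent
power series with integer coefficients in independent variables $X^\lambda$,
$\lambda\in S$. Removing monomials in order of degree, we find a finite
product $\Pi$ of integer powers of binomials $1-(\text{monomial})$ such that
$h/\Pi-1$ has only terms of degree $>2/\delta$. On $W(\delta)$ each $\Pi_p$ is
holomorphic and nonzero, and for large $p$ we have $f_p=1+O(p^{-\delta})$ and
$h_p/\Pi_p=1+O(p^{-2})$. Finally $\prod_p\Pi_p$ is a finite product of integer
powers of functions $\zeta(\lambda(s))$, $\lambda\in\Lambda_+$.
\end{proof}

Given a primitive $\widehat\alpha\in\Z^n$, complete $\widehat\alpha\cdot s$ by
$z=(z_1,\dots,z_{n-1})$ to a basis of the integral linear forms, and write
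\[
f=\sum_{b\in\Z^{n-1}}f^{[b]}X^{b\cdot z},\qquad
f^{[b]}\in\Z[\Gamma][X^{\pm\widehat\alpha\cdot s}].
\]

\begin{lemme}\label{bez}
If $f\in\E$ has rank at least $2$, there are
$g^{[b]}\in\Z[\Gamma][X^{\pm\widehat\alpha\cdot s}]$ such that
$D=\sum_bg^{[b]}f^{[b]}$ is a nonzero element of $\Z[\Gamma]$. Moreover
$|D_p|\ge p^{-C}$ for some $C$ and all large $p$.
\end{lemme}

\begin{proof}
Let $\mathbb K$ be the fraction field of $\Z[\Gamma]$. By Gauss's lemma, $f$ is
irreducible in $\mathbb K[X_1^{\pm1},\dots,X_n^{\pm1}]$. A non-unit common
divisor of the $f^{[b]}$ in the principal ring
$\mathbb K[X^{\pm\widehat\alpha\cdot s}]$ would equal $f$ up to a unit, and $f$
would have rank $1$. So the $f^{[b]}$ generate the unit ideal, and we clear
denominators. For large $p$, one term of $D_p=\sum_c d_cp^{-c}$ dominates the
others.
\end{proof}

\begin{lemme}\label{nocancel}
Let $f\in\E$ have rank at least $2$. For all large $p$, every zero of $f_p$ in
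$W$ lies in the support of the divisor of $Z$.
\end{lemme}

\begin{proof}
Let $\mathcal V$ be an irreducible germ of hypersurface on which $f_p=0$. By
Lemma \ref{cont}, it suffices to prove three statements.

\emph{$\mathcal V$ is not a hyperplane.} Otherwise, by linear independence of
exponentials, the term $1$ of $f_p$ can cancel only if some $\lambda\in S(f)$
is constant on $\mathcal V$. So $\mathcal V$ has equation
$\widehat\alpha\cdot s=\text{const}$, for one of finitely many primitive
$\widehat\alpha$. All $f^{[b]}_p$ then vanish on $\mathcal V$, which
contradicts Lemma \ref{bez} for large $p$.

\emph{If $g\in\E\setminus\{f\}$, then $g_p$ is not identically zero on
$\mathcal V$.} Since $f$ and $g$ are coprime, for each $k$ the ideal $(f,g)$
contains a nonzero polynomial not involving $X_k$. For large $p$ these $n$
polynomials remain nonzero under the specialization $X^c\mapsto p^{-c}$,
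$c\in\Gamma$. So $f$ and $g$ specialize to coprime elements of
$\C[X_1,\dots,X_n]$. Their common zeros have codimension at least $2$, and
$s\mapsto(p^{-s_k})_k$ is locally biholomorphic.

\emph{If $g\in\E$ and $q\ne p$ is prime, then $g_q$ is not identically zero on
$\mathcal V$.} We use Ax's theorem \cite[Theorem 3]{ax}: if holomorphic germs
$y_1,\dots,y_m$ on a complex manifold are $\Q$-linearly independent modulo
constants, then $\C(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})$ has transcendence
degree over $\C$ at least $m$ plus the rank of their Jacobian matrix. Apply it
to the $2n$ functions $-s_k\log p$, $-s_k\log q$ at a smooth point of
$\mathcal V$. They are independent, because $\mathcal V$ is not a hyperplane
and $\log p/\log q\notin\Q$. The degree is therefore at least $3n-1$. The
relations $f_p=g_q=0$ would bound it by $n+2(n-1)=3n-2$.
\end{proof}

\section{Natural boundary of $Z(s)$: the zeros of the local factors.}

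Fix a face $\F$, and let $Z_\F$ be the Euler product of the factors belonging
to it. The forms occurring in the other factors have positive real part on
$\F^\circ$. By Lemma \ref{cont}, $Z/Z_\F$ is meromorphic near $\F^\circ$, so
$Z$ and $Z_\F$ extend across the same points of $\F^\circ$.

\begin{proof}[Proof of Theorem \ref{B}(b)]
A factor of rank $1$ belonging to $\F$ depends on $s$ only through $w$. This
gives the first assertion. For the second, the factors are pairwise coprime
integer polynomials in $X^\ell$, where $\ell\in\Lambda_+$ generates
$\Lambda\cap\Z w$. None is cyclotomic, so each has a root that is not a root
of unity. The theorem of Estermann and Dahlquist applies, and $\F^\circ$ is
dense in $\F$.
\end{proof}

For the rest of the paper we are in case (a). We may assume that every
$f\in\E$ belongs to $\F$. Let $\E_2\ne\emptyset$ be the set of $f\in\E$ of rank
at least $2$. Arguing by contradiction, we suppose that
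\begin{center}\emph{$Z$ extends across some point of $\F^\circ$.}\end{center}

We use the coordinates $(w,z)$, with $z$ as in \S2, and put $u=X^w$. We have
$\Lambda+\Z w=\Z w\oplus M$, where $M$ consists of the forms
$\mu(z)=b\cdot z+c$ with $b\in\Z^{n-1}$ and $c\in\Gamma+\Z c_0$. Each $f\in\E$
can be written
\begin{equation}\label{dec}
f=f^\F(u)+\sum_{\mu\ne0}a_\mu(u)X^\mu,\qquad a_\mu\in\Z[u^{\pm1}],
\end{equation}
and the $\mu$ that occur have positive real part on $\F^\circ$.

A divisor contains no open piece of a real hypersurface. So the extension of
$Z$ is holomorphic and nonzero near some point $(it_0,z^0)\in\F^\circ$. Put
$\xi=\Re z^0$. Since $M$ is countable, after moving $z^0$ slightly we may
assume that
\begin{equation}\label{gen}
\mu\longmapsto\mu(\xi)\ \text{ is injective on }M.
\end{equation}
Let $\Omega(\eta)=\{0<\Re w<\eta,\ |\Re z-\xi|<\eta\}$. This is contained in
$W$ for small $\eta$.

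\begin{lemme}\label{free}
There is $\eta_0>0$ such that $f_p$ has no zero in $\Omega(\eta_0)$ for
$f\in\E_2$ and $p$ large. There is $N\ge1$ such that all roots of the $f^\F$,
$f\in\E_2$, are $N$-th roots of unity.
\end{lemme}

\begin{proof}
By Lemma \ref{nocancel}, $f_p$ has no zero in the intersection of $W$ with a
fixed ball around $(it_0,z^0)$. It has period $2\pi i/\log p$ in each of
$w,z_1,\dots,z_{n-1}$. This gives the first assertion.

As a function of $u=p^{-w}$, $f_p(w,\xi)$ tends to $f^\F(u)$ locally uniformly
on $\C^*$ when $p\to\infty$. By Hurwitz's theorem, a root of $f^\F$ in $|u|<1$
would give zeros of $f_p(w,\xi)$ with $0<\Re w\ll1/\log p$. So there is no
such root. The inverses of the roots are algebraic integers, and Kronecker's
theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Gamma=0$. A factor of rank $1$ belonging to $\F$ then lies in $\Z[u]$.
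By Theorem \ref{B}(b), it only remains to contradict Lemma \ref{free}.

Take $f\in\E_2$ and a root $u_0$ of $f^\F$. Choose $\theta\in\Z^{n-1}$ and
$k\ge1$ with $\theta/k$ very close to $\xi$, such that the integers
$b\cdot\theta$ with $f^{[b]}\ne0$ are distinct. They are positive for $b\ne0$.
Put
\[
g(u,y)=\sum_bf^{[b]}(u)\,y^{b\cdot\theta},\qquad\text{so that}\quad
g(u,0)=f^\F(u).
\]
The polynomial $g(u_0,\cdot)$ vanishes at $0$, and by Lemma \ref{bez} it is not
identically zero.

Fix a large $p$. By Lemma \ref{free}, $g(xu_0,y)\ne0$ for $\frac12\le x<1$ and
$|y|=p^{-1/k}$. So the number of zeros of $g(xu_0,\cdot)$ in $|y|<p^{-1/k}$
does not depend on $x\in[\frac12,1)$. It is zero for $x=\frac12$, because
$f^\F(u_0/2)\neq0$ and $p$ is large. It is positive for $x$ near $1$, by
Hurwitz's theorem. This is a contradiction.
\end{proof}

\section{Natural boundary of $Z(s)$ in the absence of zeros.}

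We now prove Theorem \ref{B}(a) for arbitrary $\Gamma$. The assumptions and
notations of \S3 remain in force.

\begin{comm}
The continuation first spreads along the complex hyperplane $w=it_0$ (\S4.1).
We may therefore combine distant translates in $z$ of a logarithmic derivative
of $Z$. A first combination makes the sum over primes absolutely convergent
(\S4.2). A second one keeps only the primes of a few prescribed sizes (\S4.3).
The resulting estimate is incompatible with known facts about the zeros of
$\zeta$ (\S4.4).
\end{comm}

\subsection{Propagation along the face.}

\begin{lemme}\label{propag}
Let $H$ be meromorphic (resp.\ holomorphic) on $\Omega(\eta)$, and let
$t\in\R$. If $H$ extends meromorphically (resp.\ holomorphically) across one
point $(it,z)$ with $|\Re z-\xi|<\eta$, then it does so across all of them.
\end{lemme}

\begin{proof}
This is the classical argument of Hartogs. Suppose that $H$ extends across
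$(it,z')$, and let $P$ be any polydisc centered at $z'$ in the tube
$|\Re z-\xi|<\eta$. Let $\mathcal D$ be the disc $|w-it-\eta/3|<\eta/3$. There
are a slightly larger concentric disc $\mathcal D'$ and a small polydisc $P'$
centered at $z'$ such that $H$ is defined on the complete Reinhardt domain
$(\mathcal D\times P)\cup(\mathcal D'\times P')$. The envelope of holomorphy of
this domain is its logarithmically convex hull, which contains
$\overline{\mathcal D}\times P$. Meromorphic functions on a domain of $\C^n$
also extend to its envelope of holomorphy \cite{ks}. So $H$ extends across
$(it,z)$ for all $z\in P$. The set of $z$ with this property is thus open and
closed in the tube.
\end{proof}

\subsection{An absolutely convergent series.}

Fix $f_*\in\E_2$, and number the coordinates so that $f_*$ involves $z_1$. Let
$j(\lambda)\in\Z$ be the coefficient of $z_1$ in $\lambda$, and let $\partial$
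be the derivation $X^\lambda\mapsto j(\lambda)X^\lambda$. Expanding by means of
\eqref{dec}, we write
\[
\phi:=\frac{\partial h}h=\sum_{f\in\E_2}\gamma_f\,\partial\log(f/f^\F)
=\sum_\mu R_\mu(u)X^\mu .
\]
The $\mu$ that occur satisfy $\mu(\xi)>0$ and $j(\mu)\ne0$, and only finitely
many have $\mu(\xi)$ below a given bound. Each $R_\mu$ is a rational function
whose poles in $\C^*$ are $N$-th roots of unity. For an integer $d\ge1$, let
$o(\mu,d)\ge0$ be the order of the pole of $R_\mu$ at $e^{-2\pi id/N}$.

\begin{lemme}\label{orders}
The numbers $o(\mu,d)$ are unbounded.
\end{lemme}

\begin{proof}
Consider the series $\sum_{\mu\in M}r_\mu(u)X^\mu$, with $r_\mu\in\C(u)$, that
have finitely many terms with $\mu(\xi)$ below each bound. By \eqref{gen} they
form a field. Fix a root $u_0$ of $f_*^\F$, and let $\mathcal O$ be the subring
of series whose coefficients have poles of bounded order at $u_0$.

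Suppose that $\phi\in\mathcal O$. Then $g/f_*\in\mathcal O$, where
$g=\partial f_*\prod_{f\in\E_2\setminus\{f_*\}}f$. The polynomial $f_*$ does not
divide $\partial f_*$, since the latter is nonzero, has no larger degree in
$X_1,\dots,X_n$, and vanishes at the origin. So $f_*$ and $g$ are coprime in
$\Q[\Lambda]$, and hence in its free extension $\Q[M][u^{\pm1}]$. The ideal
they generate there contains a nonzero element of $\Q[M]$, and such an element
is invertible in $\mathcal O$. Therefore $1/f_*\in\mathcal O$.

Let $k$ be the least integer such that all coefficients of $g_1=(u-u_0)^k/f_*$
are regular at $u_0$. The first coefficient is $(u-u_0)^k/f_*^\F$, so $k\ge1$.
Setting $u=u_0$ gives $f_*|_{u=u_0}\cdot g_1|_{u=u_0}=0$. The first factor is
nonzero by Lemma \ref{bez}, and the second by the minimality of $k$. This is
impossible in a field.
\end{proof}

Put $\beta(\mu,d)=d(\mu(\xi)-\frac12)$. Let $r_0$ bound all $o(\mu,d)$ with
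$\mu(\xi)\le3$. By Lemma \ref{orders} there is an integer $k_0\ne0$ for which
some pair $(\mu,d)$ satisfies
\[
j(\mu)\,d=k_0,\qquad o(\mu,d)>r_0 .
\]
Let $\beta>0$ be the minimum of $\beta(\mu,d)$ over these pairs, and let $r+1$
be the largest value of $o(\mu,d)$ among those attaining it. Put
\[
R^*_\mu=(u^{Nj(\mu)}-1)^rR_\mu,\qquad
\PP=\{(\mu,d):\ j(\mu)d=k_0,\ o(\mu,d)>r\},
\]
and let $\PP_0\ne\emptyset$ be the set of pairs in $\PP$ with
$\beta(\mu,d)=\beta$. These choices have the following consequences.
\begin{itemize}
\item If $\mu(\xi)\le3$, then $R_\mu^*$ is a Laurent polynomial.
\item If $(\mu,d)\in\PP_0$, then $R^*_\mu$ has a simple pole at
$e^{-2\pi id/N}$. By \eqref{gen}, distinct pairs of $\PP_0$ have distinct $d$.
\item There is $\vartheta\in(0,\frac1{10}]$ such that
$\beta(\mu,d)\ge\beta+2\vartheta$ on $\PP\setminus\PP_0$.
\end{itemize}
Let $\Theta$ be the substitution $z_1\mapsto z_1+Nw$. It multiplies $X^\lambda$
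by $u^{Nj(\lambda)}$. We define
\[
\psi=(\Theta-1)^r\phi-\sum_{\mu(\xi)\le3}R^*_\mu X^\mu
=\sum_{\mu(\xi)>3}R^*_\mu X^\mu,\qquad w_{p,m}=\frac{2\pi im}{N\log p}.
\]
Thus $\psi$ is a Laurent polynomial divided by the product of the $\Theta^lf$,
for $f\in\E_2$ and $0\le l\le r$.

\begin{lemme}\label{bounds}
There are $A\ge1$, $\kappa\in(0,1]$, $\eta>0$ and $p_0$ such that the following
hold for $p>p_0$ and $|\Re z-\xi|\le\eta$.
\begin{enumerate}
\item[(i)] For $-p^{-A}\le\Re w\le\eta$, $\psi_p$ is holomorphic and
$|\psi_p|\le p^A$.
\item[(ii)] If $|\Re w|\le\eta$ and $|w-w_{p,m}|\ge p^{-\kappa}$ for all
$m\in\Z$, then $\psi_p$ is holomorphic and equal to its series, and
\[
\sum_{\mu(\xi)>Y}|R^*_\mu(p^{-w})p^{-\mu(z)}|\ll p^{-Y/2}\qquad(Y\ge3).
\]
In particular $\psi_p\ll p^{-3/2}$.
\end{enumerate}
\end{lemme}

\begin{proof}
(i) Let $f\in\E_2$. On $W$ we have $|f_p|\le C_0$, with $C_0$ independent of
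$p$. Fix $w$ with $0<\Re w<\eta_0$. By Lemma \ref{free},
$\log(C_0/|f_p(w,\cdot)|)$ is harmonic and nonnegative on
$|\Re z-\xi|<\eta_0$. Harnack's inequality gives $c>0$, depending only on
$\eta_0$ and $n$, such that
\[
|f_p(w,z+iy)|\ll|f_p(w,z)|^c\qquad(|\Re z-\xi|\le\eta_0/2,\ y\in[0,1]^{n-1}).
\]
For large $p$, $y$ covers a full period. Taking Fourier coefficients gives
$|f_p^{[b]}(w)|\le p^{O(1)}|f_p(w,z)|^c$ for every $b$. Lemma \ref{bez} then
yields $|f_p(w,z)|\ge p^{-C}$ for a constant $C$. Since the derivative of $f_p$
in $w$ is $p^{O(1)}$, half of this lower bound persists for $\Re w\ge-p^{-A}$
if $A$ is large. If $\eta$ is small compared with $\eta_0$, we obtain the same
bound for each $(\Theta^lf)_p$, $l\le r$. Enlarging $A$ gives (i).

(ii) Here $|f^\F(p^{-w})|\gg p^{-\kappa\deg f^\F}$. So if $\kappa$ and $\eta$
are small and $p$ is large, each of the finitely many quantities
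$u^{lNj(\mu)}a_\mu(u)X^\mu/f^\F(u)$ takes a value of modulus at most
$p^{-2\mu(\xi)/3}=p^{-\mu(\xi)/2}p^{-\mu(\xi)/6}$. Each $\Theta^l\phi$ is a
fixed power series in these quantities, convergent near the origin. In a term
of total weight $\mu(\xi)>Y$, the first factors contribute at most $p^{-Y/2}$.
The second factors leave a bounded sum.
\end{proof}

\begin{lemme}\label{G}
After decreasing $\eta$, the series $G=\sum_{p>p_0}\psi_p\log p$ is holomorphic
on $\Omega(\eta)$. There is $t_1>0$ such that $G$ extends holomorphically
across every point $(it_1,z)$ with $|\Re z-\xi|<\eta$.
\end{lemme}

\begin{proof}
The series converges locally uniformly by Lemma \ref{bounds}. Put
$Q(s)=\sum_pp^{-s}\log p$. M\"obius inversion of
$-\zeta'/\zeta(s)=\sum_{k\ge1}Q(ks)$ continues $Q$ meromorphically to
$\Re s>0$.

Let $F=-Z^{-1}\,\partial Z/\partial z_1$. Let $\phi=\sum c_\lambda X^\lambda$ be
the Taylor expansion, obtained by expanding each $R_\mu$ at $u=0$. Near any
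$s^0\in W$ we have
\begin{equation}\label{reg}
F(s)=\sum_{\lambda\in\mathcal A}c_\lambda Q(\lambda(s))
+\sum_p\Bigl(\phi_p(s)-\sum_{\lambda\in\mathcal A}c_\lambda p^{-\lambda(s)}\Bigr)\log p,
\end{equation}
for any finite set $\mathcal A$ containing all $\lambda$ with $c_\lambda\ne0$
and $\Re\lambda(s^0)\le2$. Indeed, the right side does not depend on
$\mathcal A$. If $\mathcal A$ consists of all sums of at most $2/\delta$
elements of $S$, it is meromorphic on $W(\delta)$, as in Lemma \ref{cont}, and
it equals $F$ for large $\Re s_k$.

The formula is linear in $\phi$. So on $\Omega(\eta)$, for small $\eta$, it
also holds with $(\Theta-1)^rF$ and $(\Theta-1)^r\phi$ in place of $F$ and
$\phi$. A form $\lambda=kw+\mu$ occurring in some $\Theta^l\phi$, $l\le r$, is a
sum of copies of $w$ and of forms from a fixed finite set, each of which is
positive at $(0,\xi)$. For small $\eta$ this gives
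$\Re\lambda\ge\frac23\mu(\xi)>0$ on the closure of $\Omega(\eta)$. We may
therefore take for $\mathcal A$ the finitely many forms of $(\Theta-1)^r\phi$
with $\mu(\xi)\le3$. It follows that $G-(\Theta-1)^rF$ is meromorphic near the
closure of $\Omega(\eta)$.

By Lemma \ref{propag}, $F$ extends across all points $(it_0,z)$ with
$\Re z=\xi$, and $\Theta$ preserves the set of these points. So $G$ extends
meromorphically across $(it_0,z^0)$, and hence holomorphically across some
nearby point $(it_1,z^1)$ with $t_1\ne0$. Since $G(\bar s)=\overline{G(s)}$, we
may take $t_1>0$. We conclude by applying Lemma \ref{propag} to $G$.
\end{proof}

\subsection{A small sum over primes.}

Put $Y=16\beta+8$ and $\PP_1=\{(\mu,d)\in\PP:\mu(\xi)\le Y\}$. This is a finite
set containing $\PP_0$. Let $\varepsilon\in(0,\kappa/4]$ be a constant, to be
chosen in \S4.4. Let $V\to\infty$, and put
\[
T=e^{\varepsilon V},\qquad
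\Psi(\nu)=\nu\exp\bigl((\beta-i\tau)\nu-(\nu-v)^2/4\bigr).
\]

\begin{prop}\label{small}
Uniformly for $V\le v\le4V$ and $T\le\tau\le2T$,
\begin{equation}\label{rel}
\sum_{(\mu,d)\in\PP_1}\ \sum_{0\le k<o(\mu,d)-r}c_{\mu,d,k}
\sum_pp^{-\mu(\xi)}\Bigl(\frac{\log p}d\Bigr)^k
\Psi^{(k)}\Bigl(\frac{\log p}d\Bigr)\ll e^{-V},
\end{equation}
where the $c_{\mu,d,k}$ are bounded functions of $v$. For $(\mu,d)\in\PP_0$
only $k=0$ occurs, and $c_d:=c_{\mu,d,0}$ is a nonzero constant.
\end{prop}

\begin{proof}
Put $L=8\beta+8|k_0|$, $P=T^{1/(2A)}$ and $\Delta=P^{-\kappa}\ge T^{-1/2}$.
Choose integers $J\ge|k_0|$ and $B\ge1$, independent of $V$, so large that
\begin{equation}\label{JB}
Ve^{4\beta V}\sum_{p>P}p^{A-\eta J/2}\log p\ll e^{-V},\qquad
Ve^{4\beta V}e^{(A+1)LV}(\Delta V)^B\ll e^{-V}.
\end{equation}
By the prime number theorem in progressions, we can choose a prime
$q=q(v)\equiv1\pmod N$ such that $\omega:=2\pi q/N\sim t_1v$.

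\medskip\noindent\emph{Step 1: an average in $z_1$.}
Let $\chi$ be the $B$-fold convolution of the indicator function of
$[-\frac12,\frac12]$. Then
$\int\chi(y)e^{-2\pi ixy}dy=K(x):=(\sin(\pi x)/\pi x)^B$. With
$\mathbf e=(1,0,\dots,0)$, define for a function $H(w,z)$
\[
H^\sharp(w)=\int\chi(y)\,e^{2\pi ik_0qy}\,H(w,\xi+Nwy\,\mathbf e)\,dy .
\]
By Lemma \ref{G} and compactness, there is $a\in(0,t_1/4)$ such that
$G^\sharp$ is holomorphic and bounded on $|w-it_1|<2a$, uniformly in $q$.

\medskip\noindent\emph{Step 2: an integral in $w$.}
We work in the rectangle
\[
w=\sigma+it,\qquad-\Delta\le\sigma\le T^{-2},\qquad|t-t_1|\le a .
\]
The values of $z$ used in $H^\sharp$ then satisfy $|\Re z-\xi|\le\eta/2$ for
large $V$. The point $\nu=i\omega/w=\omega(t+i\sigma)/|w|^2$ has
$\Re\nu\sim vt_1/t$, and $\Im\nu$ is $\sigma$ times a positive factor of order
$V$. Since $|e^{-i\tau\nu}|=e^{\tau\Im\nu}$, there is $c>0$ such that
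\begin{equation}\label{Psi}
\Psi(i\omega/w)\ll
\begin{cases}
Ve^{4\beta V}&\text{on the whole rectangle},\\
e^{-cV^2}&\text{if }|t-t_1|\ge a/4\ \text{ or }\ \sigma\le-T^{-1/2}.
\end{cases}
\end{equation}
Let $I(H)$ be the integral of $H^\sharp(w)\Psi(i\omega/w)\,dw$ upwards along
the right side of the rectangle. Pushing this path to $\sigma=-T^{-1/2}$, with
its endpoints fixed, gives
\[
\sum_{p>p_0}I(\psi_p)\log p=I(G)\ll e^{-cV^2}.
\]
For $p\le P$ the same deformation is allowed by Lemma \ref{bounds}(i), so these
primes contribute $O(e^{-V})$. For $p\ge e^{V/2}$ we have
$T^{-2}\ge p^{-\kappa}$. So by Lemma \ref{bounds}(ii), the primes $p>e^{LV}$
contribute $\ll Ve^{4\beta V-LV/2}\ll e^{-V}$.

\medskip\noindent\emph{Step 3: localization at the points $w_{p,m}$.}
Let $P<p\le e^{LV}$. Let $\mathcal B_{p,m}$ be the positively oriented boundary
of the box $-\Delta\le\sigma\le T^{-2}$, $|t-\Im w_{p,m}|\le\Delta$. For a given
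$p$ these boxes are disjoint, because $\Delta\log p\to0$. Shorten the path of
integration by $O(1/\log p)$, so that its ends lie midway between consecutive
boxes. Then push it to $\sigma=-\Delta$ between the boxes, where Lemma
\ref{bounds}(ii) applies. On $\mathcal B_{p,m}$ the function $\psi_p$ is
holomorphic and $O(p^A)$ for $|\Re z-\xi|\le\eta$, by (i) on the right side and
by (ii) on the other sides. Using \eqref{Psi}, we obtain
\[
I(\psi_p)=\sum_{|w_{p,m}-it_1|\le a/2}\ \int_{\mathcal B_{p,m}}
\psi_p^\sharp(w)\Psi(i\omega/w)\,dw+O(p^Ae^{-cV^2}).
\]
The errors, weighted by $\log p$, add up to $O(e^{-V})$. For each $p$ the total
length of the contours is $O(1)$.

\medskip\noindent\emph{Step 4: selection of $m$.}
For $w\in\mathcal B_{p,m}$, periodicity in $z_1$ gives a Laurent expansion
\[
\psi_p(w,\xi+y\mathbf e)=\sum_{j\in\Z}\psi_{p,j}(w)p^{-jy},\qquad
\psi_{p,j}(w)\ll p^{A-\eta|j|}.
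\]
Put $x=Nw\log p/(2\pi i)$, so that $x=m+O(\Delta V)$. Then
\[
\psi_p^\sharp(w)=\sum_j\psi_{p,j}(w)K(jx-k_0q),\qquad
|K(jx-k_0q)|\le p^{\eta|j|/2}.
\]
By the first bound in \eqref{JB}, the terms with $|j|>J$ contribute $O(e^{-V})$
in total. If $|j|\le J$ and $jm\ne k_0q$, then $K(jx-k_0q)\ll(\Delta V)^B$. By
the second bound, these terms also contribute $O(e^{-V})$.

There remain the terms with $jm=k_0q$ and $|j|\le J$. Since $q>J$ is prime and
$m>0$, they are exactly those with $m=dq$, $d\ge1$ and $jd=k_0$. For such $d$,
the condition $|w_{p,dq}-it_1|\le a/2$ implies $dv/2\le\log p\le2dv$. So every
prime satisfying it lies in $[e^{V/2},e^{LV}]\subset(P,e^{LV}]$, and Lemma
\ref{bounds}(ii) holds on the whole of $\mathcal B_{p,dq}$. There we have
\[
\psi_{p,j}(w)=\sum_{j(\mu)=j,\ \mu(\xi)>3}R^*_\mu(p^{-w})p^{-\mu(\xi)},
\qquad K(jx-k_0q)\ll1 .
\]
The terms with $\mu(\xi)>Y$ contribute $\ll Ve^{(4\beta+1/2-Y/4)V}\ll e^{-V}$.

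\medskip\noindent\emph{Step 5: residues.}
Put $x=dq+y$ and $\nu=(\log p)/d$. Since $q\equiv1\pmod N$,
\[
\log p\;dw=\frac{2\pi i}N\,dy,\qquad p^{-w}=e^{-2\pi i(d+y)/N},\qquad
\frac{i\omega}w=\nu-\frac{\nu y}{dq+y}.
\]
Each remaining integral is given by a residue at $y=0$, which vanishes unless
$(\mu,d)\in\PP_1$. We expand $\Psi$ in its Taylor series at $\nu$. Up to the
factor $(2\pi i)^2/N$, we find the terms of \eqref{rel}, with
\[
c_{\mu,d,k}=\frac1{k!}\operatorname*{Res}_{y=0}\;
R^*_\mu\bigl(e^{-2\pi i(d+y)/N}\bigr)\,K\bigl(j(\mu)y\bigr)
\Bigl(\frac{-y}{dq+y}\Bigr)^k .
\]
These numbers are bounded. For a simple pole, $c_{\mu,d,0}$ is nonzero and
independent of $q$. Finally, the primes with $|w_{p,dq}-it_1|>a/2$ satisfy
$|\nu-v|\gg V$. By the Gaussian decay of $\Psi$, including them changes the sum
by $O(e^{-V})$.
\end{proof}

\subsection{End of the proof of Theorem \ref{B}.}

Let $\rho$ run over the non-trivial zeros of $\zeta$, with multiplicity. We use
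four classical facts.
\begin{enumerate}
\item[(F1)] For $t\ge2$ there are $O(\log t)$ zeros with $|\Im\rho-t|\le1$.
If $\Im s=t$ and $\Re s\ge0$, then $\zeta'/\zeta(s)$ is the sum of
$1/(s-\rho)$ over these zeros, plus $O(\log t)$
\cite[Theorems 9.2 and 9.6(A)]{tit}.
\item[(F2)] For each $\delta>0$ there is $c>0$ such that only $O(T^{1-c})$
zeros satisfy $0<\Im\rho\le T$ and $|\Re\rho-\frac12|>\delta$
\cite[Theorem 9.17]{tit}.
\item[(F3)] (Landau \cite{lan}.) For fixed $y\in(1,2)$ we have
$\sum_{0<\Im\rho\le T}y^\rho=O(\log T)$, whereas
$\sum_{0<\Im\rho\le T}2^\rho=-\frac{\log2}{2\pi}T+O(\log T)$.
\item[(F4)] (Tur\'an's lemma, in the form of \cite{naz}.) If
$E(v)=\sum_{k=1}^mb_ke^{x_kv}$ with $b_k,x_k\in\C$ and $|\Re x_k|\le\delta$, and
if $I'\subset I$ are intervals, then
$\sup_I|E|\le e^{\delta|I|}(C|I|/|I'|)^{m-1}\sup_{I'}|E|$, with $C$ absolute.
\end{enumerate}

Put $\delta=\vartheta/100$. By (F2) there is $T_0\in[T,2T-V^2]$ with the
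following property: if $d\mid k_0$, and $d\,\Im\rho$ or $d\,\Im\rho/2$ lies
within $3V^2$ of $T_0$, then $|\Re\rho-\frac12|\le\delta/|k_0|$. For
$T_0\le\tau\le T_0+V^2$ and $v\in\R$, define
\[
\Sigma(v)=\sum_{(\mu,d)\in\PP_0}c_d\sum_{\rho:\ |\Im x_{\rho,d}|\le V}
\exp\bigl(x_{\rho,d}^2+vx_{\rho,d}\bigr),\qquad
x_{\rho,d}=d(\rho-\tfrac12)-i\tau .
\]
In this sum $|\Re x_{\rho,d}|\le\delta$, so $\Sigma(v)\ll Ve^{\delta|v|}$ by
(F1). All estimates below are uniform in $\tau$.

\medskip\noindent\emph{Step 1: $\Sigma$ is small on $[V,4V]$.}
Writing $s=x-\beta+i\tau$, we have
\[
\Psi(\nu)=\frac1{i\sqrt\pi}\int_{\Re x=|k_0|}\nu e^{-s\nu}\,e^{x^2+vx}\,dx .
\]
Insert this in \eqref{rel}. The sums over $p$ converge absolutely. For $k=0$
the sum is $Q(s_{\mu,d})/d$, where
\[
s_{\mu,d}=\mu(\xi)+\frac sd=\frac12+\frac{\beta(\mu,d)-\beta+x+i\tau}d .
\]
For $k\ge1$ it is a combination of $s^kQ^{(k)}(s_{\mu,d})$ and
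$s^{k-1}Q^{(k-1)}(s_{\mu,d})$ with constant coefficients. Let $k_1$ bound the
$k$ that occur. It does not depend on $\varepsilon$.

Move the central part of the line to $\Re x=-\vartheta$, along two horizontal
segments with $V\le|\Im x|\le V+1$. By (F1) these can be chosen at distance
$\gg1/\log T$ from all the $x_{\rho,d}$. Throughout the region crossed,
$\Re s_{\mu,d}\ge2/5$. In the half-plane $\Re s'>3/8$, the function
$Q(s')+\zeta'/\zeta(s')-\zeta'/\zeta(2s')$ is holomorphic and bounded. By the
choice of $T_0$, we meet no zero of $\zeta(2s_{\mu,d})$. For
$(\mu,d)\notin\PP_0$ we meet no zero of $\zeta(s_{\mu,d})$ either, since then
$\Re s_{\mu,d}\ge\frac12+\vartheta/|k_0|$. For $(\mu,d)\in\PP_0$, each zero
$\rho$ contributes the residue $-1$ to $Q(s_{\mu,d})/d$ at $x=x_{\rho,d}$.

On the new contour the $Q^{(k)}$ are $\ll(\log T)^{O(1)}$, by (F1) and Cauchy's
estimates. The integrals and residues with $|\Im x|\ge V$ are $O(e^{-V^2/2})$.
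So the left side of \eqref{rel} equals
$-2\sqrt\pi\,\Sigma(v)+O(T^{k_1+1}e^{-\vartheta V})$. We require
$(k_1+1)\varepsilon\le\vartheta/2$, and obtain
\begin{equation}\label{gap}
\Sigma(v)\ll e^{-\vartheta V/2}\qquad(V\le v\le4V).
\end{equation}

\medskip\noindent\emph{Step 2: $\Sigma$ is small on $[0,3V]$.}
The sum $\Sigma$ has too many terms for (F4), so we first localize its
frequencies. For $y\in\R$ put, writing $x$ for $x_{\rho,d}$,
\[
\Sigma_y(v)=\frac1{2\pi}\int_\R e^{-t^2/(4V)-iyt}\,\Sigma(v+t)\,dt
=\sqrt{V/\pi}\,\sum_{d,\rho}c_d\,e^{x^2+V(x-iy)^2+vx}.
\]
By the second expression, $\Sigma=\int_\R\Sigma_y\,dy$. By the first, together
with \eqref{gap} for $|t|\le V$ and the trivial bound for $|t|>V$, we have
$\Sigma_y\ll Ve^{-\vartheta V/2}$ on $[2V,3V]$.

On $[0,3V]$ the terms of $\Sigma_y$ with $|\Im x-y|>1$ add up to $O(e^{-V/2})$.
By (F1) there are at most $C_1\varepsilon V$ other terms, where $C_1$ depends
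only on $k_0$. Applying (F4) to their sum gives
\[
\Sigma_y(v)\ll e^{3\delta V}(3C)^{C_1\varepsilon V}\,Ve^{-\vartheta V/2}
\ll e^{-\vartheta V/3}\qquad(0\le v\le3V),
\]
provided that $\varepsilon$ is small enough. This fixes $\varepsilon$. We
integrate over $y$. The range $|y|>2V$ contributes $O(e^{-V})$, since
$|\Im x|\le V$. Hence
\begin{equation}\label{gap2}
\Sigma(v)\ll e^{-\vartheta V/4}\qquad(0\le v\le3V).
\end{equation}

\medskip\noindent\emph{Step 3: the prime $2$.}
Let $d_0$ be the largest $d$ occurring in $\PP_0$, and put $v_0=(\log2)/d_0$.
Since $\int_\R\exp(x_{\rho,d}^2)\,d\tau=\sqrt\pi$, (F1) and then (F3) give
\begin{align*}
\int_{T_0}^{T_0+V^2}e^{i\tau v_0}\,\Sigma(v_0)\,d\tau
&=\sqrt\pi\sum_{(\mu,d)\in\PP_0}c_d\sum_{T_0<d\,\Im\rho\le T_0+V^2}
\bigl(2^{d/d_0}\bigr)^{\rho-1/2}+O(V)\\
&=-\frac{c_{d_0}\log2}{2\sqrt{2\pi}\,d_0}\,V^2+O(V).
\end{align*}
Here we used that only one pair of $\PP_0$ has $d=d_0$. By \eqref{gap2} the
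left side tends to $0$, whereas $c_{d_0}\ne0$. This contradiction shows that
$Z$ extends across no point of $\F^\circ$, hence across no point of $\F$.
Theorem \ref{B}(a) is proved. The Corollary follows by applying Theorem \ref{B}
to each face.\qed

\end{document}
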